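\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\newcommand{\IC}{\mathbb C}\newcommand{\IQ}{\mathbb Q}\newcommand{\IR}{\mathbb R}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\kc}{\mathcal C}\newcommand{\kk}{\mathcal K}\newcommand{\km}{\mathcal M}
\newcommand{\ko}{\mathcal O}\newcommand{\kq}{\mathcal Q}\newcommand{\kt}{\mathcal T}
\newcommand{\kv}{\mathcal V}
\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}
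\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}

\title[Existence of Teichm\"uller and moduli spaces]{The existence problem for Teichm\"uller and moduli spaces of complex manifolds and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Teichm\"uller space or moduli space of any compact manifold is a coarse moduli space among weakly normal complex spaces if and only if it is Hausdorff. No assumption is made on metrics, automorphisms or obstructions.

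We deduce a necessary and sufficient condition, valid in all dimensions, for the existence of the moduli space of complex nilmanifolds of a given type. We also show that the quotient of any affine variety by a free unipotent action defined over $\IQ$ occurs, up to a vector bundle, as a union of components of the Teichm\"uller space of a nilmanifold. In particular, this space can fail to exist even if the dimension of the automorphism group is constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Dividing the space of complex structures on a compact manifold $M$ by $\Diff(M)$, or by its identity component, produces two topological spaces: the moduli space $\km(M)$ and the Teichm\"uller space $\kt(M)$. When are these spaces, or natural parts of them, complex spaces? The oldest obstruction is due to Kodaira and Spencer \cite{KS58}, who found that the moduli space of complex tori of dimension at least two is not Hausdorff.

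Wehler \cite{Weh26a} recently studied this question for complex nilmanifolds, that is, for compact quotients $\Gamma\backslash G$ of simply connected nilpotent Lie groups with a left-invariant complex structure. Write $\fg$ for the Lie algebra of $G$ and $\kc(\fg)$ for the space of complex structures on $\fg$. He proved that the corresponding Teichm\"uller and moduli spaces are
\[
\kt(\fg)=\kc(\fg)/G,\qquad \km(\fg,\Gamma)=\kt(\fg)/\Aut(\Gamma),
\]
and posed the problem of finding the pairs $(\fg,\Gamma)$ for which they are complex spaces. He treated several families in \cite{Weh26a} and real dimension six in \cite{Weh26b}. We first address the question for arbitrary compact manifolds, and then apply the answer to nilmanifolds of any dimension.

\subsection*{The general existence theorem}

An \emph{analytic class} is a subset of $\kt(M)$ or $\km(M)$ which cuts out an analytic subset in the Kuranishi space of each of its members (Definition \ref{def:class}). Every open subset is an example. Our first result says that the obstruction of Kodaira and Spencer is the only one.

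\begin{mainthm}[Theorem \ref{thm:existence}]\label{A}
An analytic class $\kk$ of compact complex manifolds has a coarse moduli space for families over weakly normal bases if and only if $\kk$ is Hausdorff. In this case $\dim\Aut(X)$ is locally constant on $\kk$, and $\kk$ is locally a finite quotient of the subset which it cuts out in the Kuranishi space.
\end{mainthm}

If these subsets are weakly normal, one obtains a coarse moduli space for all reduced bases. If they are smooth, it has only quotient singularities. Corollary \ref{D} below shows that weak normality cannot be dropped. Families over non-reduced bases are not considered in our moduli problems.

The standard constructions of analytic moduli spaces start from universal deformations and a properness statement for isomorphisms \cite{Wav69,Fuj84,Sch84}, or from the injectivity of the map from the Kuranishi space to the Teichm\"uller space \cite{Cat13,Weh26a}. Theorem \ref{A} needs neither. Its closest relatives are the quotient theorems of Holmann \cite{Hol63,Hol72} for complex Lie group actions and foliations, and of Kaup \cite{Kau69} for open analytic equivalence relations. In our situation the equivalence relation is not known to be analytic beforehand. That a jump of $\dim\Aut(X)$ destroys the Hausdorff property was observed by Meersseman \cite{Mee19}, who constructed $\kt(M)$ and $\km(M)$ as stacks, and was proved for nilmanifolds in \cite[Proposition~B]{Weh26b}.

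\subsection*{Moduli spaces of complex nilmanifolds}

Let $A$ be the identity component of the real Zariski closure of $\Aut(\Gamma)$ in $\Aut(\fg)$. For an irreducible component $\kc_i$ of $\kc(\fg)$, let $N_i\subset A$ be the Zariski closure of the group of those elements of $\Aut(\Gamma)\cap A$ which fix the general point of $\kc_i/G$.

\begin{mainthm}[Theorem \ref{thm:moduli}]\label{B}
The space $\km(\fg,\Gamma)$ exists as a weakly normal complex space if and only if $A$ acts properly modulo $N_i$ on every $\kc_i$, and inseparable points of $\kt(\fg)$ represent biholomorphic manifolds.
\end{mainthm}

The first condition concerns an action of a real algebraic group and depends only on the rational Lie algebra of $\Gamma$. The second is empty if $\kt(\fg)$ is Hausdorff. Arithmetic properties of $\Aut(\Gamma)$ were already used in \cite{Weh26b} to settle dimension six. As an application, we show that a moduli space of principal torus bundles over tori can exist only if the automorphism groups are one-dimensional or the base tori share a fixed subtorus (Corollary \ref{cor:bundles}).

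\subsection*{Teichm\"uller spaces of complex nilmanifolds}

It remains to understand when $\kt(\fg)$ is Hausdorff. The general obstruction found in \cite{Weh26a,Weh26b} is a jump of the function $h^0=\dim\Aut$, and one might expect it to be the only one. This is far from true.

\begin{mainthm}[Theorem \ref{thm:realisation}]\label{C}
Let a unipotent group $U\neq1$ act freely on an affine variety $Y$, all defined over $\IQ$. Then there are a nilmanifold with Lie algebra $\fg$ and a $U$-equivariant vector bundle $W\to Y$ such that $W/U$ is a union of connected components of $\kt(\fg)$ on which $h^0$ is constant. If $U=\Ga$, then $\kt(\fg)$ is the disjoint union of $W/U$ and its complex conjugate.
\end{mainthm}

Thus the existence problem for $\kt(\fg)$ inherits the difficulties of forming quotients by free unipotent actions. Two explicit actions give the following.

\begin{maincor}[Examples \ref{ex:double} and \ref{ex:cusp}]\label{D}\
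\begin{enumerate}
\item There is a nilmanifold for which $h^0$ is constant on all of $\kc(\fg)$ and the reduction of $\kc(\fg)$ is smooth, but $\kt(\fg)$ is not Hausdorff.
\item There is a Hausdorff analytic class of complex nilmanifolds which has no coarse moduli space for families over reduced bases.
\end{enumerate}
\end{maincor}

\part*{Part I: General theory}

\section{Preliminaries}

In this section we fix the moduli problem and recall the deformation theory we need. Complex spaces are Hausdorff by convention.

\subsection{Weakly normal spaces}

A function on a reduced complex space $B$ is \emph{c-holomorphic} if it is continuous, and holomorphic on the smooth locus. Equivalently, it is continuous and has an analytic graph \cite{Whi72}. Such functions are therefore stable under holomorphic pull-back. The space $B$ is \emph{weakly normal} if all c-holomorphic functions on its open subsets are holomorphic; normal spaces are examples. The sheaf of c-holomorphic functions always defines a weakly normal complex space $\widehat B$, and $\widehat B\to B$ is a holomorphic homeomorphism \cite{AN67}.

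\subsection{Marked families}

Let $M$ be a compact connected manifold and fix a group $D$ with $\Diff^0(M)\subset D\subset\Diff(M)$. Let $\kq$ be the quotient of the space of complex structures on $M$ by $D$, with the quotient topology. The two extreme cases are $\kt(M)$ and $\km(M)$.

A \emph{marking} of a complex manifold $X$ is a $D$-orbit of diffeomorphisms $M\to X$. A \emph{marked family} over a complex space $B$ is a smooth proper morphism $\mathcal X\to B$ with markings of the fibres $X_b$ which are locally constant in differentiable trivialisations. It defines a map $\tau_B\colon B\to\kq$.

Every marked manifold $X_0$ is the central fibre of its Kuranishi family \cite{Kur62}. The base $S$ is a closed complex subspace of a neighbourhood of $0$ in some $\IC^N$, and we take it to be connected. We use the following standard facts.
\begin{itemize}
\item After shrinking $S$, the family is versal at every point $t\in S$ \cite{Bin80,Fle81}. This means that every deformation of $X_t$ is locally induced from the germ $(S,t)$, and that such a presentation over an Artinian base extends to any Artinian thickening over which the deformation extends.
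\item The Kodaira--Spencer map $\kappa_t\colon T_tS\to H^1(X_t,\Theta_{X_t})$ is injective for $t=0$. Whenever $\kappa_t$ is injective, the family over $(S,t)$ is the semi-universal deformation of $X_t$, which is unique up to isomorphism.
\item The map $\tau=\tau_S\colon S\to\kq$ is continuous and open. At $0$ this is Kuranishi's slice theorem (see \cite[Section~3]{Mee19}), and at the other points it follows from versality.
\end{itemize}

\begin{defin}\label{def:class}
A subset $\kk\subset\kq$ is an \emph{analytic class} if each of its members has a Kuranishi space $S$ in which $S_\kk=\tau^{-1}(\kk)$ is an analytic subset. We give $S_\kk$ its reduced structure.

Call a map $\psi$ from $\kk$ to a complex space \emph{modular} if $\psi\circ\tau_B$ is holomorphic for every marked family with fibres in $\kk$ over a weakly normal base $B$. A \emph{coarse moduli space for weakly normal bases} is a modular bijection $\kk\to T$ through which every modular map factors holomorphically. If there is one, we say that $\kk$ \emph{exists as a weakly normal complex space}. Coarse moduli spaces for reduced bases are defined in the same way.
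\end{defin}

This agrees with the usual definition by natural transformations, because a morphism from a reduced space is determined by its values on points.

\subsection{Isomorphic fibres in a Kuranishi family}

We write $h^0(X)=\dim H^0(X,\Theta_X)=\dim\Aut(X)$.

\begin{lem}\label{lem:isom}
For every $t\in S$, the fibre $\tau^{-1}(\tau(t))$ is the image of a holomorphic map $I_t\to S$ of constant rank, where $I_t$ is a complex manifold with countably many components. The rank is
\[
\dim\ker\kappa_t=h^0(X_0)-h^0(X_t).
\]
\end{lem}

\begin{proof}
Let $I\to S\times S$ be the complex space of triples $(t,t',f)$, where $f\colon X_t\to X_{t'}$ is a biholomorphism respecting the markings. It is an open subspace of a relative Douady space \cite{Pou69} and has countable topology \cite{Fuj79}. By versality, the first projection $I\to S$ has the infinitesimal lifting property, so it is smooth. Let $I_t$ be its fibre over $t$, mapped to $S$ by the second projection.

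A tangent vector to $I_t$ at $(t,t',f)$ consists of a vector $v\in T_{t'}S$ and a trivialisation, extending $f$, of the first-order deformation in the direction $v$. This gives an exact sequence
\[
0\to H^0(X_t,\Theta_{X_t})\to T_{(t,t',f)}I_t\to\ker\kappa_{t'}\to0.
\]
The relative dimension of $I\to S$ is constant along the section $t\mapsto(t,t,\mathrm{id})$, and at $t=0$ it equals $h^0(X_0)$. The formula for $\dim\ker\kappa_t$ follows. The rank of $I_t\to S$ at $(t,t',f)$ is $\dim\ker\kappa_{t'}$, which equals $\dim\ker\kappa_t$ since $X_{t'}\cong X_t$.
\end{proof}

\section{The existence theorem}

The aim of this section is to prove the following precise form of Theorem \ref{A}.

\begin{thm}\label{thm:existence}
An analytic class $\kk$ exists as a weakly normal complex space if and only if it is Hausdorff. In this case the following holds.
\begin{enumerate}
\item The function $h^0$ is locally constant on $\kk$, and each map $\tau\colon S_\kk\to\kk$ is finite and open near $0$.
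\item If all spaces $S_\kk$ are weakly normal, then $\kk$ is a coarse moduli space for reduced bases.
\item If $S_\kk$ is smooth at $0$, then the germ $(\kk,\tau(0))$ is the quotient of $(S_\kk,0)$ by a finite group.
\end{enumerate}
\end{thm}

The proof has three steps. In Step 1 we show that $\tau$ is locally finite and looks the same at all points of a fibre. In Step 2 we average polynomials over the fibres, as Cartan \cite{Car57} does for a finite group, although no group is available here. In Step 3 we use these averages as coordinates.

\subsection{Step 1: local finiteness}

\begin{prop}\label{prop:finite}
Suppose $\kk$ is Hausdorff and $X_0$ belongs to $\kk$. Then there are open neighbourhoods $U$ of $0$ in $S_\kk$ and $V$ of $\tau(0)$ in $\kk$ such that $q=\tau|_U$ has the following properties.
\begin{enumerate}
\item The map $q\colon U\to V$ is an open, proper surjection with finite fibres, and $q^{-1}(q(0))=\{0\}$.
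\item If $q(s)=q(t)$, there is an isomorphism of germs $f\colon(U,s)\to(U,t)$ with $q\circ f=q$.
\item The function $t\mapsto h^0(X_t)$ is constant on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first a point $s\in S_\kk$ with $h^0(X_s)=h^0(X_0)$, and let $F_s=\tau^{-1}(\tau(s))$. By Lemma \ref{lem:isom}, the set $F_s$ is countable and the family is semi-universal at each of its points. Hence the germs of $S$ at any two points of $F_s$ are isomorphic by a map commuting with $\tau$. Such a map preserves $S_\kk$. Since $F_s$ is closed in $S_\kk$, it has an isolated point by Baire's theorem, and so all its points are isolated.

This applies to $s=0$. Choose a compact neighbourhood $K$ of $0$ in $S_\kk$ with $K\cap F_0=\{0\}$, and put
\[
V=\tau(K^\circ)\setminus\tau(\partial K),\qquad U=K\cap\tau^{-1}(V)\subset K^\circ.
\]
The compact set $\tau(\partial K)$ is closed because $\kk$ is Hausdorff. So $V$ and $U$ are open, and $q$ is an open, proper surjection.

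Let $t$ be a point of largest euclidean norm in some fibre of $q$. The norm of the holomorphic map $I_t\to S\subset\IC^N$ has a local maximum at $(t,t,\mathrm{id})$, so the map is constant near that point. Lemma \ref{lem:isom} gives $h^0(X_t)=h^0(X_0)$, which proves (3). The first paragraph now applies to every $s\in U$. It yields (2), and shows that the compact fibres of $q$ are discrete.
\end{proof}

\subsection{Step 2: averages}

For $s\in U$, let $d(s)$ be the number of points of $q^{-1}(q(s))$. This function is lower semicontinuous because $q$ is open. For a polynomial $p$ on $\IC^N$, define
\[
p^\natural(v)=\frac1{\#q^{-1}(v)}\sum_{t\in q^{-1}(v)}p(t),\qquad v\in V.
\]

\begin{prop}\label{prop:average}
The function $d$ is locally bounded, and $p^\natural\circ q$ is c-holomorphic.
\end{prop}

\begin{proof}
We first show that $p^\natural$ is continuous. Let $q^{-1}(v)=\{t_1,\dots,t_d\}$. By Proposition \ref{prop:finite}(2), the points $t_j$ have arbitrarily small disjoint neighbourhoods $U_j$ which are homeomorphic to each other over $V$. For $v'$ near $v$, properness gives $q^{-1}(v')\subset\bigcup U_j$, and each $U_j$ contains the same number of points of $q^{-1}(v')$. Hence $p^\natural(v')$ is close to $p^\natural(v)$.

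Next we use an argument familiar from the scarcity theorem for analytic multifunctions \cite{Aup91}. Let $\Omega$ be a connected component of the smooth locus of $U$. For $k\geq2$ and $s\in\Omega$, set
\[
u_k(s)=\max\Big\{\sum_{i<j}\log\|t_i-t_j\|\ \Big|\ t_1,\dots,t_k\in q^{-1}(q(s))\Big\}\in[-\infty,\infty).
\]
This function is upper semicontinuous since $q$ is proper. Suppose the maximum at $s$ is attained at $(t_1,\dots,t_k)$, and choose $f_i\colon(U,s)\to(U,t_i)$ as in Proposition \ref{prop:finite}(2). Then $\sum_{i<j}\log\|f_i-f_j\|$ is plurisubharmonic, is at most $u_k$ near $s$, and equals $u_k$ at $s$. So $u_k$ satisfies the sub-mean value inequality on small circles. It is therefore plurisubharmonic or identically $-\infty$.

The closed sets $\{u_k=-\infty\}=\{d<k\}$ cover $\Omega$. By Baire's theorem one of them has interior points, and it is then all of $\Omega$. Thus $d$ has a maximum $e$ on $\Omega$, and $\{d<e\}$ is a closed pluripolar subset. Near a point $s$ with $d(s)=e$, the fibre through $s'$ is $\{f_1(s'),\dots,f_e(s')\}$ for holomorphic maps $f_i$ as above. Hence $p^\natural\circ q$ is holomorphic outside a closed pluripolar subset of $\Omega$. Being continuous, it is holomorphic on $\Omega$.

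Finally, the sets $\Omega$ form a locally finite family with dense union. So $d$ is locally bounded by lower semicontinuity.
\end{proof}

\subsection{Step 3: proof of Theorem \ref{thm:existence}}

A modular map is continuous, as one sees by composing it with the open maps $\widehat{S_\kk}\to\kk$. If it is injective, then $\kk$ is Hausdorff. This proves one implication.

Conversely, suppose $\kk$ is Hausdorff. Let $\ko_\kk$ be the sheaf of functions $h$ such that $h\circ\tau_B$ is c-holomorphic for every marked family with fibres in $\kk$ over a reduced base $B$. Over $V$, every such $\tau_B$ lifts locally to a holomorphic map into $U$. So a function $h$ on an open subset of $V$ belongs to $\ko_\kk$ if and only if $h\circ q$ is c-holomorphic.

After shrinking $V$, and $U=q^{-1}(V)$ with it, we have $d\leq e$ on $U$ for some $e$. Let $\Phi\colon V\to\IC^L$ have as components the functions $p^\natural$, for all monomials $p$ of degree at most $2e$. Two distinct fibres of $q$ contain at most $2e$ points together, so some polynomial of degree at most $2e$ equals $0$ on one and $1$ on the other. Hence the continuous map $\Phi$ is injective.

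Choose a compact neighbourhood $K$ of $q(0)$ in $V$ and a ball $\mathbb B$ around $\Phi(q(0))$ which misses $\Phi(\partial K)$. Replace $V$ by $K\cap\Phi^{-1}(\mathbb B)$ and shrink $U$ accordingly. Then $\Phi$ is a homeomorphism onto a closed subset $Z\subset\mathbb B$. The map $\Phi\circ q\colon\widehat U\to\mathbb B$ is proper and holomorphic, so $Z$ is analytic by Remmert's theorem. Apply the same theorem to the proper surjection $\widehat U\times\IC\to Z\times\IC$. It shows that a continuous function $h$ on an open subset of $Z$ has an analytic graph if and only if $h\circ\Phi\circ q$ does. Therefore $(V,\ko_\kk)\cong\widehat Z$, and $(\kk,\ko_\kk)$ is a weakly normal complex space.

By the definition of $\ko_\kk$, the maps $\tau_B$ are holomorphic for weakly normal $B$. If $\psi$ is modular, then $\psi\circ q$ is holomorphic on $\widehat U$, so $\psi$ pulls back holomorphic functions to sections of $\ko_\kk$. Thus $\psi$ is holomorphic, and $\kk$ is a coarse moduli space.

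Item (1) is Proposition \ref{prop:finite}. Under the hypothesis of (2), the map $q\colon U\to V$ is itself holomorphic, and hence so is $\tau_B$ for every reduced $B$.

For (3), we may assume that $U$ is smooth. Then $V$ is weakly normal and locally irreducible, hence normal. Outside a subset of codimension two of $V$, the map $q$ has the local form $(z_1,z_2,\dots)\mapsto(z_1^\nu,z_2,\dots)$. By Proposition \ref{prop:finite}(2), the exponent $\nu$ is the same at all points of a fibre. So both projections from the normalisation of $U\times_VU$ to $U$ are unramified in codimension one, and therefore everywhere by purity of the branch locus. The germ of $U\times_VU$ at $(0,0)$ is thus a finite union of graphs of automorphisms of $(U,0)$. These automorphisms form the required group.\qed

\part*{Part II: Applications}

\section{Moduli spaces of complex nilmanifolds}

In this section we combine Theorem \ref{thm:existence} with the arithmeticity of $\Aut(\Gamma)$ to prove Theorem \ref{B}.

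\subsection{Complex nilmanifolds}

Let $M=\Gamma\backslash G$ be a nilmanifold of dimension $2n$. We identify a complex structure $J$ on $\fg$ with the subalgebra $\fh=\fg^{0,1}$. Then $\kc(\fg)$ is the open subset defined by $\fh\cap\overline\fh=0$ in the projective variety $\kv(\fg)$ of $n$-dimensional subalgebras of $\fg_\IC$. We give it the reduced structure, and use the following results.
\begin{itemize}
\item We have $\kt(\fg)=\kc(\fg)/G$ and $\km(\fg,\Gamma)=\kt(\fg)/\Aut(\Gamma)$, where $G$ acts by the adjoint representation \cite[Corollary~4.3]{Weh26a}.
\item The space $\kc(\fg)$ carries a marked family, which induces the reduced Kuranishi family of each of its members \cite{Rol09,HST26}, \cite[Sections~3 and~4]{Weh26a}. So $\kt(\fg)$ and $\km(\fg,\Gamma)$ are open subspaces of $\kt(M)$ and $\km(M)$, and in particular analytic classes.
\item The orbit $GJ$ of $J\in\kc(\fg)$ equals $G_\IC J$ and has complex dimension $n-h^0(J)$ \cite{HRSTW26}, \cite[Section~3.1]{Weh26b}.
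\end{itemize}

The group $\Aut(\Gamma)$ is arithmetic in $\Aut(\fg_\IC)$ \cite[Chapter~6]{Seg83}. Let $\mathbf A$ be the identity component of its Zariski closure, let $A=\mathbf A(\IR)^\circ$, and put $\Lambda=\Aut(\Gamma)\cap A$. Then $\Lambda$ has finite index in $\Aut(\Gamma)$ and is Zariski dense in $\mathbf A$. A rational character of $\mathbf A$ takes finitely many values on $\Lambda$ and is therefore trivial. By the theorem of Borel and Harish-Chandra \cite{BH62}, the quotient $A/\Lambda$ carries an invariant probability measure.

Being semi-algebraic, $\kc(\fg)$ has finitely many irreducible components $\kc_i$. Each is preserved by the connected group $A$. For $a\in A$, the set
\[
\Fix_i(a)=\{J\in\kc_i\mid aJ\in GJ\}
\]
is the intersection of $\kc_i$ with a constructible subset of $\kv(\fg)$. So either it or its complement is nowhere dense in $\kc_i$. The elements $\lambda\in\Lambda$ for which $\Fix_i(\lambda)$ is dense form a normal subgroup $\Lambda_i$ containing $\Ad(\Gamma)$. Its Zariski closure $\mathbf N_i$ is a normal $\IQ$-subgroup of $\mathbf A$, and $N_i=A\cap\mathbf N_i$ contains $\Ad(G)$.

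We call $J\in\kc_i$ \emph{very general} if it lies in $\Fix_i(\lambda)$ for all $\lambda\in\Lambda_i$. Such points are dense. The stabiliser of the orbit $G_\IC J$ is an algebraic group, so
\begin{equation}\label{eq:general}
N_iJ=GJ\quad\text{for very general }J.
\end{equation}
In particular $\Lambda\cap N_i=\Lambda_i$. The image of $\Lambda$ in $\mathbf A/\mathbf N_i$ is arithmetic \cite{Bor69}, so a compact subset of $A/N_i$ contains only finitely many elements of $\Lambda/\Lambda_i$.

\subsection{The criterion}

We say that $A$ acts \emph{properly modulo $N_i$} on $\kc_i$ if, for every compact $K\subset\kc_i$, the set $A_K=\{a\in A\mid aK\cap K\neq\emptyset\}$ has relatively compact image in $A/N_i$.

\begin{thm}\label{thm:moduli}
The space $\km(\fg,\Gamma)$ exists as a weakly normal complex space if and only if
\begin{enumerate}
\item $A$ acts properly modulo $N_i$ on $\kc_i$ for every $i$, and
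\item any two inseparable points of $\kt(\fg)$ lie in one $\Aut(\Gamma)$-orbit.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and (2). By Theorem \ref{thm:existence} it suffices to show that $\km(\fg,\Gamma)$ is Hausdorff. Suppose the images of $J$ and $J'$ are inseparable. Then there are $J_k\to J$, $\lambda_k\in\Aut(\Gamma)$ and $g_k\in\Ad(G)$ with $\lambda_kg_kJ_k\to J'$. After perturbing the $J_k$ and passing to a subsequence, they are very general points of one component $\kc_i$. After passing to a further subsequence and translating $J'$ by an element of $\Aut(\Gamma)$, we have $\lambda_k\in\Lambda$.

By (1), the $\lambda_k$ lie in finitely many cosets of $\Lambda_i$, so we may assume that they all lie in $\lambda\Lambda_i$. The points $\lambda^{-1}\lambda_kg_kJ_k$ then belong to $GJ_k$ and converge to $\lambda^{-1}J'$. Hence $J$ and $\lambda^{-1}J'$ have equal or inseparable images in $\kt(\fg)$. By (2), $J$ and $J'$ have the same image in $\km(\fg,\Gamma)$.

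Conversely, suppose $\km(\fg,\Gamma)$ exists. It is Hausdorff, which gives (2). The set
\[
R=\{(J,J')\in\kc_i\times\kc_i\mid(M,J)\cong(M,J')\}
\]
is analytic, because $\widehat{\kc_i}\to\km(\fg,\Gamma)$ is holomorphic. By Theorem \ref{thm:existence}(1), all $G$-orbits in $\kc_i$ have the same dimension $r$. The fibres of the first projection $R\to\kc_i$ are countable unions of orbits, so $\dim R\leq\dim\kc_i+r$.

For $\lambda\in\Lambda$, the map
\[
\mu_\lambda\colon\kc_i\times G_\IC\to R,\qquad(J,g)\mapsto(J,\lambda gJ),
\]
has irreducible source and generic rank $\dim\kc_i+r$. Its image $R_\lambda$ therefore lies in an irreducible component $Z_\lambda$ of $R$ and has interior points there. As $R_\lambda$ is cut out by a constructible subset of $\kv(\fg)\times\kv(\fg)$, it contains a dense open subset of $Z_\lambda$.

If $Z_\lambda=Z_{\lambda'}$, then $R_\lambda\cap R_{\lambda'}$ contains a non-empty open subset $O$ of $Z_\lambda$. The projection of $\mu_\lambda^{-1}(O)$ to $\kc_i$ is a non-empty open subset of $\Fix_i(\lambda^{-1}\lambda')$, so $\lambda\Lambda_i=\lambda'\Lambda_i$. Only finitely many components of $R$ meet a compact set $K\times K$. We conclude that $\Lambda\cap A_K$ is contained in finitely many cosets of $\Lambda_i$.

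It remains to pass from $\Lambda$ to $A$. Choose a compact set $\Omega\subset A$ whose image in $A/\Lambda$ has measure greater than $1/2$. For every $a\in A$ the images of $\Omega$ and $a\Omega$ meet, so $a=\omega\lambda\omega'^{-1}$ with $\omega,\omega'\in\Omega$ and $\lambda\in\Lambda$. If $a\in A_K$, then $\lambda\in A_{\Omega^{-1}K}$. Hence $A_K$ has relatively compact image in $A/N_i$.
\end{proof}

Replacing $\Gamma$ by a commensurable lattice leaves $A$ unchanged and replaces $N_i$ by a commensurable group. Together with the case $K=\{J\}$ of condition (1), this gives the following.

\begin{cor}\label{cor:stabiliser}
If $\kt(\fg)$ is Hausdorff, then the existence of $\km(\fg,\Gamma)$ depends only on the rational Lie algebra of $\Gamma$. If $\km(\fg,\Gamma)$ exists, then the stabiliser in $A$ of each $J\in\kc_i$ has relatively compact image in $A/N_i$.
\end{cor}

For tori, $A=\SL(2n,\IR)$, the groups $N_i$ are finite, and the stabilisers contain $\SL(n,\IC)$. We recover the obstruction of Kodaira and Spencer for $n\geq2$.

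\subsection{Torus bundles over tori}

Let $0\neq\ft\subsetneq\fg$ be a rational central subspace which contains $[\fg,\fg]$ and is invariant under all $J\in\kc_i$. Then every $(M,J)$ with $J\in\kc_i$ is a holomorphic principal torus bundle over a torus with Lie algebra $B=\fg/\ft$.

\begin{cor}\label{cor:bundles}
If $\km(\fg,\Gamma)$ exists, then either $h^0=1$ on $\kc_i$, or the base contains a subtorus of positive dimension on which all $J\in\kc_i$ induce the same complex structure.
\end{cor}

\begin{proof}
Embed the vector group $H=\Hom_\IR(B,\ft)$ into $A$ by $\delta\mapsto1+\delta$. Then $\Delta=H\cap N_i$ is a rational subspace, and $H/\Delta$ is closed in $A/N_i$. The stabiliser of $J$ in $H$ is the space $H_J$ of $J$-linear maps. By Corollary \ref{cor:stabiliser} we have $H_J\subset\Delta$ for all $J\in\kc_i$. Now fix a very general $J$. Then \eqref{eq:general} gives $\Delta=H_J+\ad\fg$.

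Let $b=\dim_\IC B$ and $k=\dim_\IC\ft$. If $\Delta=H$, then $bk=\dim_\IC GJ=b+k-h^0(J)\leq b$. So $k=h^0(J)=1$, and $h^0$ is constant on $\kc_i$ by Theorem \ref{thm:existence}.

Otherwise, let $\Delta^\perp\subset\Hom_\IR(\ft,B)$ be the annihilator of $\Delta$ under the trace pairing. It is non-zero and rational, and its elements are antilinear for every $J'\in\kc_i$. Their images therefore span a non-zero rational subspace $B_0\subset B$ invariant under all $J'$. Integrability says that $J\circ\ad_x-\ad_{Jx}$ is $J$-linear, so $\Delta$ and $\Delta^\perp$ are stable under composition with $J$. For $f\in\Delta^\perp$ we obtain $J'Jf=-JfJ'=JJ'f$. Thus $JJ'$ is an involution of $B_0$. It depends continuously on $J'\in\kc_i$ and equals $-1$ for $J'=J$. Hence $J'=J$ on $B_0$ for all $J'$.
\end{proof}

\section{Unipotent quotients as Teichm\"uller spaces}

Throughout this section, $U\neq1$ is a complex unipotent group with Lie algebra $\fu$, acting freely on a non-empty reduced affine variety $Y$. The group, the variety and the action are defined over $\IQ$.

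\begin{thm}\label{thm:realisation}
There are a rational nilpotent Lie algebra $\fg$, an open and closed subset $\kc^0\subset\kc(\fg)$ and a $U$-equivariant vector bundle $W\to Y$ with the following properties.
\begin{enumerate}
\item The space $\kc^0$ is a trivial vector bundle over $Y$, and $W$ is a quotient bundle of it. The projection induces a homeomorphism $\kc^0/G\cong W/U$.
\item The function $h^0$ is constant on $\kc^0$.
\item If $U=\Ga$, then $\kc(\fg)$ is the disjoint union of $\kc^0$ and its complex conjugate.
\end{enumerate}
\end{thm}

We first build a complex Lie algebra in which $Y$ parametrises certain abelian subalgebras. We then attach a large generic two-step algebra, whose purpose is to rule out unwanted complex structures. Finally we determine the remaining complex structures and their orbits.

If $E$ is a complex vector space regarded as a real one, we write $E_\IC=E^+\oplus E^-$ for its $(1,0)$- and $(0,1)$-parts, and identify $E^+$ with $E$. For a complex Lie algebra, these parts are commuting ideals.

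\subsection{Encoding the variety}

\begin{lem}\label{lem:embedding}
There are an equivariant closed embedding of $Y$ in a finite-dimensional $U$-module $V$, an invariant linear form $\varepsilon$ on $V$ and a vector $y_0$ with $\varepsilon(y_0)=1$, all defined over $\IQ$, such that $Y\subset y_0+\fu V$ and
\[
Y=\{y\in V\mid\varepsilon(y)=1,\ y^2\in Q\},\qquad Q=\operatorname{span}\{y^2\mid y\in Y\}\subset S^2V.
\]
\end{lem}

\begin{proof}
Let $V^*\subset\ko(Y)$ be a finite-dimensional invariant subspace, defined over $\IQ$, which generates $\ko(Y)$ and contains $\varepsilon=1$. After replacing $V^*$ by a high power, the projective closure of $Y$ is cut out by quadrics. This is the displayed condition, and it persists if $V$ is enlarged and $\varepsilon$ is extended.

Choose a rational $y_0$ with $\varepsilon(y_0)=1$, and put $V_0=\ker\varepsilon$. Choose a rational character $\chi$ of $\fu$ and $\xi\in\fu$ with $\chi(\xi)=1$. Let $\fu$ act through $\chi$ on $\IC^{N+1}$, with $\xi e_{j+1}=e_j$ and $\xi e_0=0$, where $N=\dim V$. For $v\in V_0$ we have
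\[
v\otimes e_0=\xi\Big(\sum_{j<N}(-1)^j\xi^jv\otimes e_{j+1}\Big).
\]
Now replace $V$ by the sum of $V$ and $V_0\otimes\IC^{N+1}$, amalgamated along $V_0=V_0\otimes e_0$, and extend $\varepsilon$ by zero.
\end{proof}

Put $r=\dim\fu+2$ and $F=V\otimes\IC^r$, so that
\begin{equation}\label{eq:wedge}
\Lambda^2F=(S^2V\otimes\Lambda^2\IC^r)\oplus(\Lambda^2V\otimes S^2\IC^r).
\end{equation}
Let $P_0=\Lambda^2F/(Q\otimes\Lambda^2\IC^r)$. The bracket $[f,f']=f\wedge f'$ makes $F\oplus P_0$ a two-step nilpotent Lie algebra on which $\fu$ acts. Set
\[
\fb_0=\fu\ltimes(F\oplus P_0),\qquad c=\dim_\IR\fb_0.
\]
For a large integer $m$, to be chosen in Lemma \ref{lem:generic}, add a trivial module to $P_0$ to obtain a module $P$ whose space of invariants $Z=P^\fu$ has dimension $3m$. We define the complex nilpotent Lie algebra $\fb$ and its ideal $\fd$ by
\[
\fb=\fu\ltimes(F\oplus P),\qquad\fd=[\fb,\fb]+Z=[\fu,\fu]\oplus\fu F\oplus P.
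\]
Note that $Z$ is central and that $\fb=\fb_0+Z$. Let $s\colon\fb\to F/\fu F$ be the projection, which vanishes on $\fu\oplus P$. Composing $s$ with the map induced by $\varepsilon\otimes\mathrm{id}$ gives a map $\fb\to\IC^r$, which we again denote by $\varepsilon$.

For each $y\in Y$, the subalgebra $(y\otimes\IC^r)\oplus P$ is abelian. The next lemma provides a converse.

\begin{lem}\label{lem:commuting}
Let $f,f'\in F$ commute, and let $\fp\subset\fb$ be an abelian subalgebra.
\begin{enumerate}
\item If $\varepsilon(f)\neq0$ and $\varepsilon(f')=0$, then $f'=0$.
\item If $\varepsilon(f)$ and $\varepsilon(f')$ are linearly independent, then $f,f'\in y\otimes\IC^r$ for some $y\in Y$.
\item If $\varepsilon(\fp)=\IC^r$, then $\fp\subset(y\otimes\IC^r)\oplus P$ for a unique $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(v_k)$ be a basis of $\ker\varepsilon\subset V$. Write $f=y_0\otimes a+\sum v_k\otimes a_k$ and $f'=y_0\otimes a'+\sum v_k\otimes a_k'$. The coefficient of $y_0\wedge v_k$ in the second summand of \eqref{eq:wedge} gives $aa_k'=a_ka'$ in $S^2\IC^r$. This proves (1). In case (2) it gives $a_k=\mu_ka$ and $a_k'=\mu_ka'$ for scalars $\mu_k$. So $f=y\otimes a$ and $f'=y\otimes a'$ with $\varepsilon(y)=1$. The first summand then shows that $y^2\in Q$, that is, $y\in Y$.

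In case (3), the space $\varepsilon(\fp\cap(F\oplus P))$ has dimension at least $r-\dim\fu=2$. By (2), $\fp$ contains an element of $y\otimes a+P$ with $y\in Y$ and $a\neq0$. Its bracket with any $\xi+f+p\in\fp$ has $F$-component $-\xi y\otimes a$. As the action is free, $\xi=0$. Now (1) gives $f-y\otimes\varepsilon(f)=0$. Uniqueness is clear.
\end{proof}

\subsection{A rigid two-step bracket}

Let $E=\IC^m$. For an alternating $\IR$-bilinear map $\beta\colon E\times E\to Z$, we write its complexification as $\beta=\beta^++\beta^-$ with $\beta^\pm\colon\Lambda^2E_\IC\to Z^\pm$.

\begin{lem}\label{lem:generic}
For large $m$ there is a rational $\beta$ with $\beta^\pm(\Lambda^2E^\mp)=0$ such that
\begin{enumerate}
\item $\dim\beta(\Lambda^2L)>3m+c$ for every subspace $L\subset E_\IC$ of dimension at least $m$, other than $E^+$ and $E^-$;
\item $\beta(\Lambda^2L)=Z^-$ for every subspace $L\subset E^-$ of codimension at most $c$.
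\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H$ be the complex vector space of all pairs of linear maps $\beta^\pm\colon\Lambda^2E_\IC/\Lambda^2E^\mp\to Z^\pm$. The real maps $\beta$ form a real form of $\mathcal H$, so the rational ones are Zariski dense. It thus suffices to treat a general element of $\mathcal H$.

For (1) we may assume $\dim L=m$. The Grassmannian of such subspaces has dimension $m^2$. So it is enough to show that, for fixed $L\neq E^\pm$, the pairs violating (1) have codimension greater than $m^2$. By symmetry, assume that the projection of $L$ to $E^-$ has dimension at least $m/2$.

Choose $v\in L$ with $v^+\neq0$. Modulo $\Lambda^2E^++\Lambda^2E^-+E^+\wedge v^-$ we have $v\wedge w\equiv v^+\wedge w^-$. Hence the image of $\Lambda^2L$ in $\Lambda^2E_\IC/\Lambda^2E^-$ has dimension at least $m/2-1$. The condition that $\beta^+$ has rank at most $c+8$ on $\Lambda^2L$ therefore has codimension at least
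\[
(m/2-c-9)(3m-c-8).
\]
Now fix $\beta^+$, and let $K$ be its kernel on $\Lambda^2L$. The image of $K$ in $\Lambda^2E_\IC/\Lambda^2E^+$ has dimension at least $\binom{\lceil m/2\rceil}2-3m$. The condition that $\beta^-$ has rank at most $3m-9$ on $K$ therefore has codimension at least
\[
9\Big(\tbinom{\lceil m/2\rceil}2-6m\Big).
\]
Both bounds exceed $m^2$ for large $m$. If neither condition holds, then $\dim\beta(\Lambda^2L)\geq(c+9)+(3m-8)$, as required.

If (2) fails, then some non-zero linear form on $Z^-$, composed with $\beta^-$, gives a two-form of rank at most $2c$ on $E^-$. Such two-forms make up a cone of dimension at most $2cm$. A general subspace of dimension $3m$ meets this cone only in $0$ once $3m+2cm\leq\binom m2$.
\end{proof}

\subsection{The Lie algebra and its complex structures}

Fix $m$ and $\beta$ as in Lemma \ref{lem:generic}, with $m\geq c+r$. Choose a rational decomposition $E=(F/\fu F)\oplus\IC^r\oplus E'$, and let $\pi_1$ and $\pi_2$ be the first two projections. Define an $\IR$-linear surjection
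\[
\pi\colon E\to F/\fu F,\qquad\pi(e)=\pi_1(e)+s\big(y_0\otimes\overline{\pi_2(e)}\big).
\]
Our real Lie algebra is
\[
\fg=\{(x,e)\in\fb\oplus E\mid s(x)=\pi(e)\},\qquad[(x,e),(x',e')]=\big([x,x']+\beta(e,e'),0\big).
\]
The Jacobi identity holds because $Z$ is central in $\fb$. The algebra $\fg$ is nilpotent and rational, so by Malcev's theorem it is the Lie algebra of a nilmanifold. It has the ideal $\fn=\ker s$ with quotient $E$, and $n=m+\dim_\IC\fn$.

\begin{lem}\label{lem:rigid}
The image of any $\fh\in\kc(\fg)$ in $E_\IC$ is $E^-$ or $E^+$. In the first case $\fh\cap Z_\IC=Z^-$.
\end{lem}

\begin{proof}
The image $L$ satisfies $L+\overline L=E_\IC$, so $\dim L\geq m$. Taking brackets of lifts to $\fh$ shows that $\beta(\Lambda^2L)\subset(\fh\cap\fn_\IC)+(\fb_0)_\IC$. Since $\fh\cap\overline\fh=0$, we get
\[
\dim\beta(\Lambda^2L)\leq\dim(\fh\cap Z_\IC)+c\leq3m+c.
\]
Hence $L=E^\pm$. If $L=E^-$, choose a linear section $E^-\to\fh$. On a subspace $L_0\subset E^-$ of codimension at most $c$, its $\fb_\IC$-component lies in the central subspace $Z_\IC$. So $\fh$ contains $\beta(\Lambda^2L_0)=Z^-$, and it meets $Z^+=\overline{Z^-}$ trivially.
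\end{proof}

Let $\kc'\subset\kc(\fg)$ be the closed subset where the image is $E^-$. By the lemma, $\kc(\fg)$ is the disjoint union of $\kc'$ and its conjugate. To describe $\kc'$, consider the Lie algebra
\[
\fl=\{(x,e)\in(\fb/Z)^-\oplus E^-\mid\overline s(x)=\overline\pi_1(e)\},
\]
where $E^-$ is abelian and $\overline s$, $\overline\pi_1$ are the conjugate maps to $(F/\fu F)^-$. Its commutator is $[\fl,\fl]=(\fd/Z)^-$. The antilinear map $e\mapsto\overline{\pi_2(e)}$ defines a linear map $\rho\colon E^-\to\IC^r$, which we also regard as a map on $\fl$. It maps the central subspace $\fl_0=0\oplus\ker\overline\pi_1$ onto $\IC^r$.

Since $\beta^+(\Lambda^2E^-)=0$, the preimage of $E^-$ in $\fg_\IC/Z^-$ is the subalgebra
\begin{equation}\label{eq:product}
\{(x,w)\in\fb\oplus\fl\mid s(x)=s(y_0\otimes\rho(w))\}
\end{equation}
of the direct product $\fb\oplus\fl$. Its elements satisfy $\varepsilon(x)=\rho(w)$. For $\fh\in\kc'$, the quotient $\fh/Z^-$ is a subalgebra of \eqref{eq:product} of dimension $n-3m=\dim\fl$. We denote by $\fp\subset\fb$ its image under the first projection, and by $\fq=\fh\cap\fn^+$ the kernel of its projection to $\fl$. Then $\varepsilon(\fp)=\IC^r$, and $\fq$ is an ideal of $\fp$.

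Let $\kc^0\subset\kc'$ be the open subset where $\fq=0$. Put $\fl^{ab}=\fl/[\fl,\fl]$.

\begin{prop}\label{prop:component}
Sending $(y,\psi)$ to the graph of $y\otimes\rho+\psi\colon\fl\to\fb$ defines an isomorphism $Y\times\Hom(\fl^{ab},P)\cong\kc^0$. The set $\kc^0$ is closed in $\kc(\fg)$.
\end{prop}

\begin{proof}
For $\fh\in\kc^0$, the algebra $\fh/Z^-$ is the graph of a homomorphism $\varphi\colon\fl\to\fb$ with $\varepsilon\circ\varphi=\rho$. Apply Lemma \ref{lem:commuting}(3) to the abelian subalgebras $\varphi(\fl_0+\IC w)$ for $w\in\fl$. It shows that $\varphi=y\otimes\rho+\psi$ with $y\in Y$ and $\psi\colon\fl\to P$. The image of $\varphi$ is abelian, so $\psi$ factors through $\fl^{ab}$.

Conversely, every pair $(y,\psi)$ defines a homomorphism. Its graph lies in \eqref{eq:product} because $y\in y_0+\fu V$, so we obtain an $n$-dimensional subalgebra $\fh\subset\fg_\IC$ containing $\fd^-$. We have $\fh\cap\overline\fh\subset\fn_\IC$ and $\fh\cap\fn_\IC\subset P^+\oplus\fn^-$, and hence $\fh\cap\overline\fh\subset P_\IC$. But $\fh\cap P_\IC=P^-$, so $\fh\cap\overline\fh=0$. The resulting bijection is the restriction of a linear embedding into a graph chart of a Grassmannian, and thus an isomorphism.

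Let $\fh\in\kc'$ be a limit of points of $\kc^0$. It contains $\fd^-$, so $\fh\cap\fd_\IC=\fd^-$. Thus $[\fh,\fh]\subset\fd^-$, which means that $\fp$ is abelian. By Lemma \ref{lem:commuting}(3) we get $\fq\subset\fp\cap\ker\varepsilon\subset P$. As $\fh\cap\fd^+=0$, it follows that $\fq=0$.
\end{proof}

\begin{prop}\label{prop:global}
If $\fu=\IC\xi$, then $\kc^0=\kc'$.
\end{prop}

\begin{proof}
Here $\fn=\IC\xi\oplus\fd$, and the kernel of $\fl\to E^-$ is $\IC\overline\xi\oplus[\fl,\fl]$. Suppose $\fh\in\kc'$ has $\fq\neq0$. Then the image $\fl'$ of $\fh$ in $\fl$ is a proper subalgebra which surjects onto $E^-$. As $\fl$ is nilpotent, $\fl'+[\fl,\fl]\neq\fl$. Therefore $\fh\cap\fn_\IC\subset\fn^+\oplus\fd^-$. By dimension, $\fh\cap\fn_\IC$ and its conjugate span $\fn_\IC$. So $\fp$ contains an element $x_1\in\xi+\fd$. Subtracting multiples of $x_1$, we see that $\varepsilon(\fp\cap(F\oplus P))=\IC^r$.

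We claim that $\fq\cap\fd=0$. Otherwise this ideal of the nilpotent algebra $\fp$ contains a non-zero central element $f'+p'$, with $f'\in\xi F$ and $p'\in P$. Lemma \ref{lem:commuting}(1) gives $f'=0$, and $[x_1,p']=0$ then gives $p'\in Z$. This contradicts $\fh\cap Z^+=0$.

Hence $\fq$ is spanned by one element $x_0\in\xi+\fd$, which is central in $\fp$. The subalgebra $\fl'$ has codimension one, so it contains $[\fl,\fl]$. Choose $w_1,w_2\in\fl_0$ with $\rho(w_1)$ and $\rho(w_2)$ independent. For suitable scalars $\lambda_j$, the commuting elements $w_j+\lambda_j\overline\xi$ lie in $\fl'$. Lift them to $\fh/Z^-$. After subtracting multiples of $x_0$, the lifts have $\fb$-components $f_j+p_j\in F\oplus P$, with $\varepsilon(f_j)=\rho(w_j)$.

The bracket of the lifts is $[f_1,f_2]\in\fq\cap\fd=0$. By Lemma \ref{lem:commuting}(2) we have $f_1=y\otimes\rho(w_1)$ for some $y\in Y$. Then $[x_0,f_1+p_1]$ has the non-zero $F$-component $\xi y\otimes\rho(w_1)$. This contradicts the centrality of $x_0$.
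\end{proof}

\subsection{Proof of Theorem \ref{thm:realisation}}

In view of Propositions \ref{prop:component} and \ref{prop:global}, it remains to find the $G$-orbits in $\kc^0$. We have $G=U\ltimes G'$, where the Lie algebra $\fg'$ of $G'$ consists of the pairs $(f+p,e)\in\fg$ with $f\in F$ and $p\in P$. The group $G$ acts trivially on $\fl^{ab}$. So $u\in U$ acts by $(y,\psi)\mapsto(uy,u\psi)$, and $\exp(f+p,e)\in G'$ acts by $(y,\psi)\mapsto(y,\psi+\theta_y(f,e))$, where
\[
\theta_y(f,e)(w)=[f,y\otimes\rho(w)]+\beta^+(e^+,w_E).
\]
Here $w_E$ is the $E^-$-component of $w$. There are no higher terms, because $P$ commutes with $\fg'$ and brackets have no $E$-component.

Replacing $f$ by $f-y\otimes\overline{\pi_2(e)}$ does not change $\theta_y(f,e)$. Hence the $G'$-orbits over $y$ are the cosets of the image of the complex linear map
\[
\theta_y\colon\Sigma\to\Hom(\fl^{ab},P),\qquad\Sigma=\{(f,e)\in F\oplus E\mid s(f)=\pi_1(e)\}.
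\]
We show that this map is injective. If $\theta_y(f,e)=0$, then $\beta^+(e^+,\cdot)$ vanishes on $\ker\rho\subset E^-$, which has codimension $r$. Suppose $e\neq0$, and let $L$ be spanned by $e^+$ and a hyperplane of $E^-$ containing $\ker\rho$. Then $\dim\beta(\Lambda^2L)\leq3m+r\leq3m+c$, contrary to Lemma \ref{lem:generic}(1). So $e=0$. It follows that $\varepsilon(f)=0$, and $f=0$ by Lemma \ref{lem:commuting}(1).

Thus $\theta$ is a fibrewise injective morphism of trivial vector bundles on $Y$. It is equivariant if $U$ acts on $\Sigma$ through $F$. Let $W$ be its cokernel. The projection $\kc^0\to W$ is open and $U$-equivariant, and its fibres are the $G'$-orbits. So $\kc^0/G\cong W/U$. Every $G$-orbit in $\kc^0$ has dimension $\dim\Sigma+\dim U$, so $h^0$ is constant.\qed

\section{Two examples}

We now prove Corollary \ref{D}. In both examples $U=\Ga$, and $\fg$ is the Lie algebra given by Theorem \ref{thm:realisation}. The zero section of $W$ embeds $Y/U$ into $\kt(\fg)$. Its preimage in $\kc(\fg)$ is the image of $\theta$, which is a closed subvariety. So $Y/U$ is an analytic class. Moreover, the map $y\mapsto(y,0)\in\kc^0$ defines a marked family over $Y$ for which $\tau_Y$ is the quotient map.

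\begin{exam}\label{ex:double}
Let $Y=\{xz=y^2-1\}\subset\IC^3$ be Danielewski's surface \cite{Dan89}, with the free action
\[
t\cdot(x,y,z)=(x,\ y+tx,\ z+2ty+t^2x).
\]
The points $(x,1,0)$ and $(x,-1,0)$ lie in one orbit for $x\neq0$, and in different orbits for $x=0$. Hence $Y/U$, and with it $\kt(\fg)$, is not Hausdorff. By Theorem \ref{thm:realisation}, the reduced space $\kc(\fg)$ is smooth and $h^0$ is constant on all of it. So the converse of \cite[Proposition~B]{Weh26b} fails.
\end{exam}

\begin{exam}\label{ex:cusp}
This example is in the spirit of Holmann's equivalence relations without quotients on non-normal spaces \cite{Hol63} (see also \cite{Kol12}). Let $C=\operatorname{Spec}\IC[x^2,x^3]$ be the cuspidal curve, on which $x$ is a continuous function. Consider
\[
Y'=\{(x,p,q,\eta)\in C\times\IC^3\mid p^2-x^3q=1\}
\]
with the free action
\[
t\cdot(x,p,q,\eta)=(x,\ p+tx^3,\ q+2tp+t^2x^3,\ \eta-tx^4).
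\]
It commutes with the fixed-point-free involution $(x,p,q,\eta)\mapsto(-x,-p,-q,\eta)$. Let $Y$ be the quotient of $Y'$ by this involution. The induced action on $Y$ is free, because $\Ga$ has no torsion.

The continuous functions $x^2$ and $v=\eta+px$ descend to $Y$ and are invariant. They also separate the orbits. Indeed, every orbit contains a point $(x,1,0,\eta)$, and for $x\neq0$ we may prescribe the sign of $x$. So the analytic class $Y/U$ is Hausdorff.

Let $h$ be an invariant holomorphic function on an invariant neighbourhood of $(0,1,0,0)$ in $Y$. Then $H(x,\eta)=h(x,1,0,\eta)$ is a convergent power series in $x^2$, $x^3$ and $\eta$, so $\partial_xH(0,\eta)=0$. Invariance gives
\[
H(x,v-x)=H(-x,v+x).
\]
Differentiating at $x=0$, we obtain $\partial_\eta H(0,v)=\partial_xH(0,v)=0$. Thus $h$ is constant on the points $(0,1,0,\eta)$ for small $\eta$, although they lie in distinct orbits. The local coordinates of a coarse moduli space for reduced bases would pull back to invariant holomorphic functions separating these points. Hence no such space exists, and the restriction to weakly normal bases in Theorem \ref{A} is necessary.
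\end{exam}

\end{document}
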